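# Arbitrarily weak nonreciprocity induces robust chaos at a Hopf–Turing resonance of the Cahn–Hilliard model

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the 1:2 Hopf–Turing resonance of the two-field Cahn–Hilliard model with linear nonreciprocal coupling, for which amplitude equations and simulations have revealed two-frequency oscillations. We prove that the resonance also generates robust chaos in the full equations. For every mobility–rigidity ratio σ > 1 and arbitrarily weak nonreciprocity, there is an open set of parameters with an attracting set on which every orbit has a positive Lyapunov exponent. It contains a horseshoe on which generic nearby solutions accumulate. The domain is periodic and no symmetry is imposed on the solutions. The mechanism is a homoclinic bifurcation in which the second harmonic acts as an angle-doubling map on the displacement between successive bursts of the first harmonic. For no-flux boundaries we obtain a Lorenz attractor. The proofs use no computer assistance.

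## I. Introduction

A mixture whose components attract or repel each other mutually relaxes to rest. If one component pursues another that evades it, this need not happen. The nonreciprocal Cahn–Hilliard model describes this situation for conserved densities, and it is known to support travelling and oscillating patterns [1–3].

Building on Ref. [4], Frohoff-Hülsmann, Thiele and Pismen [5] showed that its conserved-Hopf and conserved-Turing modes can resonate. They formally derived quadratic amplitude equations, found secondary oscillations in them, and observed two-frequency behaviour in simulations. They left open the role of cubic terms and the extent to which the weakly nonlinear description carries over to the full model.

More recently, Şengül [6] gave a rigorous centre-manifold treatment of the conserved-Hopf onset. It yields travelling waves, standing waves or a jump, and it excludes the limit of zero frequency. Degenerate points of a related Swift–Hohenberg model are studied in Ref. [7]. Chaos has been observed in simulations of nonreciprocal Cahn–Hilliard models [8,9], but we know of no proof of it.

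On the mathematical side, Lorenz attractors are known to arise from triple zero eigenvalues with a discrete symmetry [10–13]. On a periodic domain, such results apply within a subspace of reflection-symmetric solutions, and they do not control perturbations that displace the pattern. Chaos at the Takens–Bogdanov bifurcation with O(2) symmetry, without a resonant second mode, is studied in Ref. [14].

Here we prove the existence of a chaotic attracting set in the whole periodic phase space. Two ideas are borrowed:

- Following Shilnikov, and Ovsyannikov and Turaev [11], we perturb a Duffing loop and unfold a homoclinic orbit to a neutral saddle.
- Our return map resembles the angle-doubling, area-expanding map from which Bamón, Kiwi and Rivera-Letelier constructed wild Lorenz-like attractors [15]. As there and in Ref. [16], we rely on area expansion and a dense stable manifold.

The new points are that translation symmetry with a 1:2 resonance produces such a map, and that the Cahn–Hilliard model meets the required conditions.

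We state the result in section II and locate the relevant point of the resonance in section III. Section IV gives a general criterion for chaos, which section V applies to the model. Section VI concludes, and the appendices contain the detailed proofs.

## II. The model and the main result

We use the conserved modified FitzHugh–Nagumo system of Ref. [5],

$$
\partial_tu=-\partial_x^2\left(\partial_x^2u+u-u^3-v\right),\qquad
\partial_tv=-\partial_x^2\left(\sigma\partial_x^2v+\alpha u-\beta v-v^3\right).\tag{1}
$$

It generates a smooth local semiflow $\phi_t$ on the $L$-periodic pairs in $H^1$ with given means $(u_s,v_s)$. Translations and reflections form a symmetry group O(2).

For $\alpha<0$, Eqs. (1) are a gradient flow of

$$
\int\Big[\tfrac12u_x^2-\tfrac12u^2+\tfrac14u^4+uv+\tfrac1{|\alpha|}\big(\tfrac\sigma2v_x^2+\tfrac\beta2v^2+\tfrac14v^4\big)\Big]dx .
$$

For $\alpha=0$, the field $v$ obeys a gradient flow, and so does $u$ when $v$ is stationary. Hence every recurrent solution is stationary if $\alpha\le0$.

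In the nonreciprocal case $\alpha>0$ we assume

$$
\sigma>1,\qquad (6\sigma^2+\sigma+6)\Big(\frac{3\sigma}{\sqrt\alpha}-4\sigma+1\Big)\ge 9(\sigma^2-1)(1+\alpha).\tag{2}
$$

**Condition (2) holds for every $\sigma>1$ and every $0<\alpha\le4/9$.** Indeed, twice the difference of its two sides is then at least $\sigma(6\sigma^2-13\sigma+8)+38>0$. It also holds for the values $\sigma\approx1.196$, $\alpha\approx0.607$ used in Ref. [5].

Condition (2) implies $\alpha<1$. It also allows us to define a critical point, with $u_s>0$, by

$$
L^2=\frac{12\pi^2\sigma}{(\sigma-1)\sqrt\alpha},\quad
3u_s^2=1-\frac{(4\sigma-1)\sqrt\alpha}{3\sigma},\quad
v_s=\frac{\sigma u_s}{\sqrt\alpha},\quad
\beta=\frac{(4-\sigma)\sqrt\alpha}{3}-3v_s^2 .\tag{3}
$$

**Theorem 1.** *Fix $\sigma$ and $\alpha>0$ satisfying (2). There is a nonempty open set of parameters $(\beta,L,u_s,v_s)$, accumulating at (3), for which $\phi_t$ has a compact, invariant, O(2)-symmetric and asymptotically stable set $\mathcal A$ with the following properties.*

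*(i) There is $\chi>0$ such that $\limsup_{t\to\infty}t^{-1}\ln\|D\phi_t(z)\|\ge\chi$ for every $z\in\mathcal A$.*

*(ii) Modulo translations, $\mathcal A$ contains a suspended Smale horseshoe. In particular, it has positive topological entropy and infinitely many orbits that are periodic up to a translation.*

*(iii) For a residual set of initial data in a neighbourhood of $\mathcal A$, the $\omega$-limit set, modulo translations, contains the whole horseshoe.*

*For another such open set of parameters, Eqs. (1) on $[0,L/2]$ with no-flux conditions $u_x=u_{xxx}=v_x=v_{xxx}=0$ have a Lorenz attractor in the sense of Afraimovich, Bykov and Shilnikov.*

Thus $\alpha=0$ is the exact threshold beyond which chaos becomes possible. By (i), $\mathcal A$ contains no linearly stable steady, travelling, standing or modulated state anywhere in the open parameter set.

## III. Linear stability: the zero-frequency end of the resonance

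Let $q=(2\pi/L)^2$. Measure length in units of $q^{-1/2}$ and time in units of $q^{-2}$, and write $u=u_s+\sqrt q\,U$, $v=v_s+\sqrt{\alpha q}\,V$. The fields $U,V$ are $2\pi$-periodic with zero mean, and

$$
\begin{aligned}
\partial_tU&=-\partial_x^2\left[\partial_x^2U+(1+p_1)U-cV-\rho U^2-U^3\right],\\
\partial_tV&=-\partial_x^2\left[\sigma\partial_x^2V+cU+(\sigma-p_2)V-\sigma\rho'V^2-\alpha V^3\right],
\end{aligned}\tag{4}
$$

where

$$
c=\frac{\sqrt\alpha}{q},\quad p_1=\frac{1-3u_s^2}{q}-1,\quad p_2=\sigma+\frac{\beta+3v_s^2}{q},\quad \rho=\frac{3u_s}{\sqrt q},\quad \rho'=\frac{3v_s}{\sigma}\sqrt{\frac\alpha q}.
$$

We use $(p_1,p_2,c,\rho')$ as independent parameters. Then $\rho^2=3(c/\sqrt\alpha-1-p_1)$, and the point (3) becomes

$$
p_1=p_2=c=P:=\frac{3\sigma}{\sigma-1},\qquad \rho'=\rho=\rho_c,\qquad
\rho_c^2=\frac{3}{\sigma-1}\Big(\frac{3\sigma}{\sqrt\alpha}-4\sigma+1\Big).
$$

At this point the linearization on the mode $e^{ijx}$ has

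$$
\operatorname{tr}=(1+\sigma)j^2(1-j^2),\qquad \det=\sigma j^4(j^2-1)(j^2-4).
$$

Mode 1 has a double zero eigenvalue, mode 2 has a simple one, and all other eigenvalues have negative real part. This is the resonance $k_+=2k_o$ of Ref. [5] at the point where the Hopf frequency vanishes.

We unfold it with a small $\varepsilon>0$ and bounded parameters $\lambda,\nu,m$:

$$
p_{1,2}=p\mp\tfrac12\varepsilon^2\lambda,\qquad c=\sqrt{p^2-\varepsilon^2},\qquad
\rho'=\rho\Big[1-\frac{\varepsilon}{P}\Big(m-\frac\nu4\Big)\Big].\tag{5}
$$

Put $\gamma=1-\varepsilon\lambda/2$. The eigenvalues of mode 1 are exactly $\varepsilon\gamma$ and $-\varepsilon(\gamma+\varepsilon\lambda)$. The small eigenvalue of mode 2 is $4(\sigma-1)(p-P)/(\sigma+1)$ up to second-order terms. By the implicit function theorem, we can choose

$$
p=P-\varepsilon\nu\frac{\sigma+1}{4(\sigma-1)}+O(\varepsilon^2)\tag{6}
$$

so that this eigenvalue is exactly $-\varepsilon\nu\gamma$. For $\varepsilon>0$, the quantities $(\varepsilon,\lambda,\nu,m)$ are local coordinates on the space of $(\beta,L,u_s,v_s)$.

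## IV. Homoclinic bursts with 1:2 resonance: general analysis

Consider a smooth finite-parameter family of vector fields on $\mathbb C^3$ that commute with complex conjugation and with the rotations

$$
(X,Y,S)\mapsto(e^{i\theta}X,\;e^{2i\theta}Y,\;e^{i\theta}S).
$$

Suppose that, after rescaling time, the linearization at the origin $O$ is

$$
\dot X=X,\qquad \dot Y=-\nu Y,\qquad \dot S=-sS,\qquad \nu,s\in(0.9,1.1).\tag{7}
$$

By Appendix A1, the flow near $O$ is exactly (7) in equivariant $C^1$ coordinates that depend continuously on the parameters. At a base parameter value we assume:

**(H1)** We have $\nu=1<s$, and there is a real homoclinic orbit $\Gamma$. It leaves $O$ as $(X_-e^t,0,0)$ and returns as $(0,Y_+e^{-t},S_+e^{-st})$, with $Y_+S_+\ne0$.

**(H2)** The rate $\nu$ and the splitting of $\Gamma$ within the real subspace can be varied independently.

Rescale the three coordinates by real constants so that $\Gamma$ passes through $(1,0,0)$ and $(0,1,1)$, and so that (7) holds for $|X|,|Y|,|S|\le2$. Start at $(1,Y,S)$ with $Y,S$ small, follow the flow along $\Gamma$ back to $|S|=1$, and rotate so that $S=1$. The resulting values of $(X,Y)$ define a $C^1$ map $G(Y,S)=(G_X,G_Y)$.

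The map $G$ commutes with conjugation. Hence $G(0,0)=(\mu,Y_*)$ is real, and $\mu$ measures the splitting. At the base value $(\mu,Y_*)=(0,1)$, and $\partial_YG_X(0,0)$ acts diagonally on real and imaginary parts. Our last assumption concerns this derivative.

**(H3)** At the base value,

$$
\partial_YG_X(0,0)\,\delta Y=a_0\left(\operatorname{Re}\delta Y-i\kappa\operatorname{Im}\delta Y\right),\qquad 0<a_0<1,\quad \tfrac12<\kappa<1 .
$$

Here $a_0$ is Shilnikov's separatrix value. The number $\kappa$ measures the response to perturbations that break reflection symmetry.

**Theorem 2.** *Under (H1)–(H3) there is a nonempty open set of parameters, accumulating at the base value, for which the flow has a compact, O(2)-symmetric, asymptotically stable invariant set with properties (i)–(iii) of Theorem 1.*

We derive the return map here and analyse it in Appendices A2 and A3. A point $(X,Y,1)$ with $X=|X|e^{i\varphi}\neq0$ reaches $|X|=1$ after the time $-\ln|X|$. After a rotation by $-\varphi$, its last two coordinates are

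$$
\left(Y|X|^\nu e^{-2i\varphi},\ |X|^se^{-i\varphi}\right).\tag{8}
$$

Fix $a\in(a_0,1)$. For $\nu<1$ define

$$
\ell=(a_0/a)^{1/(1-\nu)},\qquad X=\ell w,\qquad Y=Y_*+\sqrt\ell\,y,\qquad w=re^{i\varphi}.
$$

Let $\mathcal D=\{|w|\le2,\ |y|\le1\}$ and $\mathcal D^*=\mathcal D\setminus\{w=0\}$. Then (8) equals

$$
\ell\left(\frac a{a_0}Yr^\nu e^{-2i\varphi},\ \ell^{s-1}r^se^{-i\varphi}\right).
$$

As the parameters approach the base value with $\nu<1$, we have $\ell\to0$, $\ell^{s-1}\to0$ and $Y\to1$. Moreover, $DG$ converges uniformly on the points (8) to its base value at $(0,0)$. Composing (8) with $G$ therefore gives, on $\mathcal D^*$,

$$
T(w,y)=\big(b+a\,h_\nu(w),\,0\big)+E(w,y),\qquad
h_\nu(w)=r^\nu(\cos2\varphi+i\kappa\sin2\varphi),\tag{9}
$$

where $b=\mu/\ell$. For any $\eta>0$ we can arrange that

$$
|E|+|\partial_yE|+r|\partial_wE|\le\eta r^\nu,\qquad 0<1-\nu<\eta,\qquad |b-(1-a)|<\eta .\tag{10}
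$$

The first two conditions hold for all parameters close to the base value with $\nu<1$. The third is an open condition, and it can be met by (H2) and the intermediate value theorem.

The map $T$ commutes with conjugation. It is a $C^1$ diffeomorphism onto its image, since both (8) and $G$ are. The angle $\varphi$ is, up to a small error, the displacement of the pattern between successive bursts. Its doubling in (8) supplies the factor 2 in the limiting Jacobian $2a^2\kappa$. For $a$ close to 1, the map (9) thus expands areas in the $w$-plane while trapping a disc.

## V. Application: modified FitzHugh–Nagumo system

Equations (4) are semilinear parabolic, with a nonlinearity that is smooth from $H^1$ to $H^{-1}$. By section III and the centre-manifold theorem [17,18], they have a six-dimensional equivariant centre manifold of any prescribed finite smoothness. A neighbourhood of the origin is fibred over this manifold by a continuous invariant foliation, and solutions in the same leaf converge to each other exponentially [19].

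**Proposition 3.** *In rescaled amplitudes $A,B$ of mode 1 and $Z$ of mode 2, and in the time $\varepsilon t$, the flow on the centre manifold is*

$$
\begin{aligned}
\dot A&=B+\varepsilon\left[-\tfrac\lambda2A+g|A|^2A+8k\bar AZ\right]+O(\varepsilon^2),\\
\dot B&=A-|A|^2A+\varepsilon\left[-\tfrac\lambda2B+gA^2\bar B+(2g+k)|A|^2B+8k(\bar B+m\bar A)Z\right]+O(\varepsilon^2),\\
\dot Z&=-\nu\gamma Z+2AB+mA^2+O(\varepsilon).
\end{aligned}\tag{11}
$$

*The remainders are smooth on bounded sets and at least quadratic in the amplitudes. With $N=2\sigma\rho_c^2+3P(1-\alpha)>0$, the coefficients are*

$$
Nk=\frac{\sigma\rho_c^2}{3(\sigma+1)},\qquad Ng=\frac{(\sigma^2+1)\rho_c^2}{3(\sigma+1)}-\frac32(1+\alpha).\tag{12}
$$

The derivation is given in Appendix B1. Note that $k>0$, and that the second inequality in (2) is exactly $6g+k\ge0$.

The coordinates $\big((A+B)/2,\ Z,\ (A-B)/2\big)$ diagonalize the linear part of (11), with $s=1+\varepsilon\lambda/\gamma$. So (H1) requires a homoclinic orbit at a positive value of $\lambda$.

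**Proposition 4.** *Assume (2) and fix $m\in(\frac13,1)$. For small $\varepsilon>0$ there is $\lambda(\varepsilon)$, with a positive limit as $\varepsilon\to0$, such that (11) satisfies (H1) and (H2) at $\lambda=\lambda(\varepsilon)$, $\nu=1$. As $\varepsilon\to0$,*

$$
a_0=\pi^2k(1-m^2)\,\varepsilon+o(\varepsilon),\qquad \kappa=\frac{2m}{1+m}+o(1).\tag{13}
$$

*In particular, (H3) holds.*

This is proved in Appendices B2 and B3.

*Proof of Theorem 1.* For each small $\varepsilon$, Proposition 4 and Theorem 2 give the required set in a bounded region of (11), and hence in the local centre manifold. The foliation makes this set asymptotically stable in $H^1$. Properties (i) and (ii) are inherited directly. The projection along the leaves is continuous and open, so preimages of residual sets are residual. This gives (iii).

The no-flux problem is the restriction to even functions, which corresponds to real amplitudes. For it we use Shilnikov's criterion [11, Theorem 2]. This criterion concerns a saddle with a one-dimensional unstable manifold, and an involution that reverses the unstable direction and fixes the leading stable one. It requires that

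- both separatrices return to the saddle along the leading stable direction,
- the unstable and leading stable eigenvalues sum to zero, and
- the separatrix value has modulus in $(0,2)$.

Any symmetric family that varies the splitting and the eigenvalue sum independently then has a Lorenz attractor in an adjoining open parameter region. Here the involution is $(A,B,Z)\mapsto(-A,-B,Z)$, the separatrix value is $a_0$, and Proposition 4 supplies all the hypotheses. ∎

## VI. Summary and outlook

We have followed the 1:2 Hopf–Turing resonance to its zero-frequency end, where cubic terms enter at leading order. There the full Cahn–Hilliard system has a robustly chaotic attracting set, for arbitrarily weak nonreciprocity. Its solutions consist of bursts of the first harmonic. Each burst leaves behind a decaying second harmonic, which sets the time and the position of later bursts. Theorem 2 depends only on symmetry and on the properties of one homoclinic orbit, so it can be tested in other translation-invariant systems.

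The parameter regions that we construct are open but narrow, and the amplitudes are small. We have not shown that $\mathcal A$ is transitive, or that (iii) holds for almost every initial condition in a measure-theoretic sense. It also remains open how far this chaos extends along the resonance towards the finite frequencies studied in Ref. [5].

## Appendix A: Details of the general analysis

### A1. Linearization near the origin

The $C^1$ linearizability of such a saddle is classical [20]. We include a proof because we need equivariance and continuity in the parameters.

Write the system as $\dot z=\Lambda z+f(z)$ with $z=(z_u,z_s)$. Here $\Lambda$ is diagonal, with entries of modulus in $(0.9,1.1)$. On the local stable manifold, $e^{-\Lambda_st}z_s(t)$ converges together with its derivatives, because $2\cdot0.9>1.1$. The limit linearizes the flow on that manifold. The same holds on the unstable manifold in reversed time.

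Use the sum of the two resulting parametrizations as a change of coordinates. Then $f(z_u,0)=f(0,z_s)=0$. After an invariant cutoff we also have $\|Df\|\le0.01$ and $\|\partial_{z_u}f\|\le C|z_s|$.

For $t\ge0$ and bounded initial data, it follows that $|z_s(t)|\le Ce^{-0.89t}$ and $\|Dz(t)\|\le e^{1.11t}$. Hence $\|\partial_{z_u}f\,Dz_u\|\le Ce^{0.22t}$. Variation of constants gives the same bound for $Dz_s(t)$, and therefore for $D[f(z(t))]$. Consequently

$$
\Phi_u(z)=\lim_{t\to\infty}e^{-\Lambda_ut}z_u(t)=z_u+\int_0^\infty e^{-\Lambda_ut}f_u(z(t))\,dt
$$

converges in $C^1$, locally uniformly in the parameters. Define $\Phi_s$ in the same way in reversed time. Then $\Phi=(\Phi_u,\Phi_s)$ conjugates the flow to $e^{\Lambda t}$, and $D\Phi(0)=I$. Every step is equivariant.

### A2. Dynamics of the return map

Choose $a<1$ so close to 1 that $2a^2\kappa>1$ and step (c) below applies. Then take $\eta$ small. Constants in $O(\eta)$ may depend on $a$ and $\kappa$. Primes denote images under $T$.

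**(a) Trapping.** Since $|h_\nu|\le r^\nu\le2$, we have $|w'|\le1+a+O(\eta)$ and $|y'|\le2\eta$. So $T(\mathcal D^*)$ lies in a compact subset of the interior of $\mathcal D$.

**(b) Area expansion.** In polar frames, $r^{1-\nu}Dh_\nu$ is the product of $\operatorname{diag}(1,\kappa)$, a rotation and $\operatorname{diag}(\nu,2)$. Its determinant is $2\nu\kappa$, and its singular values lie in $[\nu\kappa,2]$.

Call a real tangent 2-plane *horizontal* if $|\delta y|\le|\delta w|$ on it. On such a plane, (10) gives

$$
\delta w'=aDh_\nu\,\delta w+O(\eta)r^{\nu-1}|\delta w|,\qquad \delta y'=O(\eta)r^{\nu-1}|\delta w| .
$$

The image plane is therefore horizontal. Area, measured in the $w$-projection, is multiplied by at least

$$
J_0\,(2/r)^{2-2\nu},\qquad J_0=2a^2\kappa-O(\eta)>1 .\tag{14}
$$

**(c) A transverse homoclinic point.** As $\eta\to0$, the map $T$ converges in $C^1$ on compact subsets of $\mathcal D^*$ to $(F_a(w),0)$, where $F_a=1-a+ah_1$. The point $w=1$ is fixed by $F_a$. Its multipliers are $a$ in the real direction and $2a\kappa>1$ in the imaginary direction.

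For $a=1$, the argument of $w$ evolves by $\varphi\mapsto\arg(\cos2\varphi+i\kappa\sin2\varphi)$. This circle map has derivative

$$
\frac{2\kappa}{\cos^22\varphi+\kappa^2\sin^22\varphi}\ge2\kappa>1 .
$$

Some iterate of the local strong unstable curve of $w=1$ therefore crosses the negative real axis transversally, and no iterate meets $w=0$. The local curve depends continuously on $a$ in the $C^1$ topology [21], so the crossing persists for $a<1$ close to 1.

For such $a$, the restriction $F_a(w)=1-a+a|w|$ to the real axis is a contraction with positive values. Also, $F_a$ is a local diffeomorphism away from $0$. A further iterate of the curve thus crosses the local stable manifold transversally.

Local invariant manifolds of a hyperbolic fixed point depend continuously on the map, even if the map is not invertible [21]. Hence, for small $\eta$, the map $T$ has a saddle $z_*$ near $(1,0)$ with a transverse homoclinic point. This point differs from $z_*$ because $T$ is injective. The Birkhoff–Smale theorem gives a horseshoe in $\mathcal D^*$, contained in the closure of $W^u(z_*)$.

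**(d) Paths that meet $W^s(z_*)$.** In $\mathcal D^*$ define

$$
C_\pm=\{\pm\sin\varphi\ge\tfrac12|\operatorname{Im}y|\},\qquad C_0=\{|\sin\varphi|\le\tfrac12|\operatorname{Im}y|\}.
$$

*Claim. A path from $C_+$ to $C_-$ on which all iterates of $T$ are defined meets $W^s(z_*)$.*

Such a path contains a subpath in $C_0$, possibly a single point, with $\sin\varphi=\frac12|\operatorname{Im}y|$ at one end and $\sin\varphi=-\frac12|\operatorname{Im}y|$ at the other. On this subpath, $\cos\varphi$ has constant sign and modulus at least $\sqrt3/2$.

The error $E$ is real at real points. Integrating (10) along the segment from $(\operatorname{Re}w,\operatorname{Re}y)$ to $(w,y)$ gives, at both ends,

$$
|\operatorname{Im}E|\le\eta r^\nu\left(2|\sin\varphi|+|\operatorname{Im}y|\right)=4\eta r^\nu|\sin\varphi| .
$$

On the other hand, $\operatorname{Im}(ah_\nu)=2a\kappa r^\nu\sin\varphi\cos\varphi$ and $|w'|\le2$. For small $\eta$, one end is therefore mapped into $C_+$ and the other into $C_-$.

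We can thus repeat the argument on the image path. The nested compact subpaths contain a point whose whole forward orbit lies in $C_0$. After one step, this orbit satisfies $|y|\le2\eta$ and $|\operatorname{Im}w|\le2\eta$, so that

$$
\operatorname{Re}w'=1-a+a|\operatorname{Re}w|+O(\eta).
$$

The orbit eventually stays within $O(\eta)$ of the hyperbolic point $z_*$, and hence lies in $W^s(z_*)$. This proves the claim.

**(e) Injectivity in sectors.** Take two points of $\mathcal D^*$ whose arguments differ by $\vartheta\le2\pi/3$. Suppose that $r_1\le r_2$, $\Delta w\ne0$ and $|\Delta y|\le|\Delta w|$. We have

$$
|\Delta w|^2=(r_2-r_1)^2+4r_1r_2\sin^2\tfrac\vartheta2,\qquad
|\Delta h_\nu|^2\ge\kappa^2\left[(r_2^\nu-r_1^\nu)^2+4(r_1r_2)^\nu\sin^2\vartheta\right].
$$

Since $\sin\vartheta\ge\sin(\vartheta/2)$, it follows that $|\Delta h_\nu|\ge\kappa\nu r_2^{\nu-1}|\Delta w|$.

On the joining segment, $|(1-t)w_1+tw_2|\ge tr_2/2$. Integrating (10) along it gives $|\Delta E|\le O(\eta)r_2^{\nu-1}|\Delta w|$. The images thus again satisfy $\Delta w'\neq0$ and $|\Delta y'|\le|\Delta w'|$.

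**(f) $W^s(z_*)$ is dense in $\mathcal D$.** Take any open disc in a plane $y=\text{const}$. By (b), the $w$-component of $T^n$ on this disc is a local diffeomorphism wherever it is defined. So only countably many points of the disc ever reach $w=0$. Removing them leaves a path-connected set $\Omega$ of positive area on which all iterates are defined.

Suppose that $\Omega$ misses $W^s(z_*)$. By (9) and (10), points with $\pm\sin2\varphi\ge\frac12$ are mapped into $C_\pm$. By (d), the set $T^n(\Omega)$ cannot contain points of both kinds. Being path-connected, it lies in a sector of opening $2\pi/3$.

By (e) and induction, the $w$-component of $T^n$ is then injective on $\Omega$. By (14), its image has area at least $J_0^n|\Omega|$. For large $n$ this exceeds the area of the disc $|w|\le2$, a contradiction.

### A3. Proof of Theorem 2

*The attracting set.* Take a small invariant ball around $O$. Each orbit starting in it either converges to $O$ or arrives, up to a rotation, close to $(b,0)\in\mathcal D$.

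Let $\mathcal N$ be the union of the images, for $t>0$, of this ball and of all rotations of $\operatorname{int}\mathcal D$. It is open, bounded, O(2)-symmetric and forward invariant. An orbit in $\mathcal N$ that avoids a smaller ball around $O$ returns to the section within a bounded time. By (a), every point of $\mathcal N$ therefore reaches a fixed compact subset of $\mathcal N$ within a bounded time. So $\phi_t(\overline{\mathcal N})\subset\mathcal N$ for large $t$, and

$$
\mathcal A=\bigcap_{t\ge0}\phi_t(\overline{\mathcal N})
$$

is compact, invariant and asymptotically stable.

*Property (i).* An orbit converging to $O$ has exponent 1 by (7). Every other orbit returns to $\mathcal D^*$ infinitely often. At fixed parameters, the return time satisfies $\tau\le C+\ln(2/r)$. The factor (14) is therefore at least $e^{2\chi\tau}$ for some $\chi\in(0,1)$ independent of the orbit.

At the $n$-th return time $t_n$ we thus have $\|DT^n\|\ge e^{\chi t_n}$. The derivative $DT^n$ is obtained from $D\phi_{t_n}$ by a rotation and a uniformly bounded projection along the flow and rotation directions. This proves (i).

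*Property (ii).* This follows from (c), since return times are bounded on the horseshoe.

*Property (iii).* Let $\mathcal U\subset\mathcal D$ be an open set meeting $W^u(z_*)$. By (f) and the inclination lemma, the points that visit $\mathcal U$ after more than $n$ iterations form an open dense subset of $\mathcal D$. Intersect these subsets over all $n$ and over all such $\mathcal U$ from a countable basis. This gives a residual set of points whose $\omega$-limit set contains $\overline{W^u(z_*)}$, and hence the horseshoe.

The points that reach the section form an open dense subset of $\mathcal N$, and the hitting map is locally continuous and open. This proves (iii). ∎

## Appendix B: Details of the weakly nonlinear analysis

### B1. Derivation of the amplitude equations

Let $U_j,V_j$ be the coefficients of $e^{ijx}$ in $U,V$. Define

$$
A=\frac{U_1+V_1}2,\quad B=\frac{p+c}{2}(U_1-V_1),\quad \xi=\sigma U_2-V_2,\quad \psi=U_2-\sigma V_2,
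$$

and

$$
W=U_2+\sigma V_2=\frac{2\sigma\xi-(\sigma^2+1)\psi}{\sigma^2-1}.
$$

The critical eigenvector of mode 2 is $(\sigma,1)$, so $(A,B,\xi)$ are coordinates on the centre manifold.

Give $\varepsilon$ and $A$ weight 1, give $B$ and $\xi$ weight 2, and let $O_n$ denote terms of weight at least $n$. By translation symmetry, the $j$-th Fourier coefficients are $O_{|j|}$ on the centre manifold. Modes with $|j|\ge3$ therefore contribute only $O_5$ to the equations for mode 1, and only $O_4$ to those for mode 2.

Inserting $U_1,V_1=A\pm B/(p+c)$ and (5), (6) into (4) gives

$$
\begin{aligned}
\dot A={}&B-\tfrac12\varepsilon^2\lambda A-\rho\bar AW-\tfrac32(1+\alpha)|A|^2A+O_4,\\
\dot B={}&\varepsilon^2A-\tfrac12\varepsilon^2\lambda B-(p+c)\left[\rho\bar A\psi+\tfrac32(1-\alpha)|A|^2A\right]-\rho\bar BW\\
&-\varepsilon\rho\left(m-\tfrac\nu4\right)\bar A(W-\psi)-\tfrac32(1+\alpha)\left(2|A|^2B+A^2\bar B\right)+O_5,\\
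\dot\xi={}&-\varepsilon\nu(\xi+\psi)-4\sigma\left(\rho U_1^2-\rho'V_1^2\right)+O_4,\\
\dot\psi={}&-12(\sigma+1)\psi+\varepsilon\nu(\xi+\psi)-4\left(\rho U_1^2-\sigma^2\rho'V_1^2\right)+O_4 .
\end{aligned}\tag{15}
$$

Here $U_1^2,V_1^2=A^2\pm AB/P+O_4$.

The first three equations show that a time derivative raises the weight by at least one. At weight 2, the last equation then gives $\psi=\sigma\rho A^2/P+O_3$. Hence $\dot\psi=2\sigma\rho AB/P+O_4$, and at weight 3 we obtain

$$
\psi=\Big(\frac{\sigma\rho}P+O(\varepsilon)\Big)A^2+\frac{\varepsilon\nu\xi-2\rho(2\sigma^2+\sigma+2)AB/P}{12(\sigma+1)}+O_4 .
$$

Substitute this into (15) and put $\zeta=-2\sigma\rho\,\xi/(\sigma^2-1)$. Using $P(\sigma^2-1)=3\sigma(\sigma+1)$, we find

$$
\begin{aligned}
\dot A&=B-\tfrac12\varepsilon^2\lambda A+\bar A\zeta+Ng|A|^2A+O_4,\\
\dot B&=\varepsilon^2A-\tfrac12\varepsilon^2\lambda B-N_\varepsilon|A|^2A+(\bar B+\varepsilon m\bar A)\zeta+N\left[gA^2\bar B+(2g+k)|A|^2B\right]+O_5,\\
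\dot\zeta&=-\varepsilon\nu\zeta+8Nk\left(2AB+\varepsilon mA^2\right)+O_4 .
\end{aligned}
$$

The coefficients $k,g$ are those of (12), and $N_\varepsilon=N+O(\varepsilon)$ is real. The rescaling

$$
A\to\frac{\varepsilon A}{\sqrt{N_\varepsilon}},\qquad B\to\frac{\varepsilon^2B}{\sqrt{N_\varepsilon}},\qquad \zeta=8k\varepsilon^2Z,\qquad t\to t/\varepsilon
$$

yields (11), with smooth remainders by Taylor's theorem. Symmetry forbids linear coupling between modes 1 and 2, so the linear part is exactly the one fixed in section III. ∎

### B2. The homoclinic orbit

At $\varepsilon=0$ and $\nu=1$, system (11) has the real homoclinic orbit

$$
A_0=\sqrt2\operatorname{sech}t,\qquad B_0=\dot A_0,\qquad Z_0=n-(1-m)Kn,
$$

where $n=A_0^2$ and $Kn(t)=\int_0^\infty e^{-\tau}n(t-\tau)\,d\tau$. With all integrals taken over $\mathbb R$, we shall use

$$
\dot A_0^2-A_0\ddot A_0=\tfrac12n^2,\qquad \int\dot A_0^2=\tfrac43,\qquad \int e^{\pm t}n=\int e^{\pm t}n^2=2\pi .\tag{16}
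$$

The asymptotic constants of this orbit are

$$
X_-=S_+=2\sqrt2,\qquad Y_+=-2\pi(1-m).\tag{17}
$$

The function $H=\frac12|B|^2-\frac12|A|^2+\frac14|A|^4$ is conserved at $\varepsilon=0$. In the real subspace, measure the splitting by the difference of $H$ between the unstable and stable manifolds, in the section $B=0$ and at equal $Z$. Integrating $\dot H$ along the two half-orbits gives the splitting $\varepsilon M+O(\varepsilon^2)$, where

$$
M=-\tfrac43\lambda+(6g+k)\int A_0^2\dot A_0^2+4k\int Z_0\,(n^2+m\dot n).\tag{18}
$$

Since $\frac{d}{dt}Kn=n-Kn$, the last integral equals

$$
\int n^3-(1-m)\int n^2Kn+m(1-m)\Big(\int n^2-\int n\,Kn\Big).
$$

The operator $K$ is an average of translations. Hölder's inequality therefore gives $\int n^jKn\le\int n^{j+1}$ for $j=1,2$. The displayed expression is thus at least $m\int n^3>0$.

As $k>0$ and $6g+k\ge0$, the function $M$ has a simple zero at a positive value of $\lambda$. The implicit function theorem gives $\lambda(\varepsilon)$ and a homoclinic orbit $\Gamma_\varepsilon$ at $\nu=1$. This orbit splits with nonzero speed as $\lambda$ varies, which proves (H2).

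Appendix A1 applies to the family including $\varepsilon=0$. Hence the constants $X_-,Y_+,S_+$ converge to the nonzero values (17). Together with $s=1+\varepsilon\lambda/\gamma>1$, this proves (H1).

### B3. The coefficients $a_0$ and $\kappa$

We use the time of (11), in which the rates at $O$ are $\gamma$, $-\gamma$ and $-(\gamma+\varepsilon\lambda)$. For $d\in\mathbb C$, let $\mathbf e(t)$ solve the variational equation along $\Gamma_\varepsilon$. In the linearizing coordinates, prescribe $\delta Y=de^{-\gamma t}$ and $\delta S=0$ on the outgoing part of the orbit. On the returning part, write $\delta X=\mathcal L(d)\,e^{\gamma t}$.

The outgoing value of $\delta X$ does not affect $\mathcal L(d)$. Indeed, the corresponding variations are generated by time shifts and rotations of $\Gamma_\varepsilon$, and they decay as $t\to\infty$. Undoing the normalization of section IV gives

$$
\partial_YG_X(0,0)\,d=\frac{Y_+}{X_-}\,\mathcal L(d).\tag{19}
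$$

At $\varepsilon=0$, one admissible solution is $(\delta A,\delta B,\delta Z)=(0,0,de^{-t})$. By Appendix A1, we can choose $\mathbf e$ to converge to it locally uniformly as $\varepsilon\to0$. The linearization also gives $|\Gamma_\varepsilon(t)|\le Ce^{-\gamma|t|}$ and $|\mathbf e(t)|\le Ce^{\gamma|t|}$, uniformly in $\varepsilon$.

Now consider

$$
Q=\tfrac14(A+B)\overline{(A-B)}-\tfrac18|A|^4=-\tfrac12H+\tfrac i2\operatorname{Im}(\bar AB).
$$

This quantity is conserved at $\varepsilon=0$. Under the linear flow, its quadratic part decays exactly at the rate $\varepsilon\lambda$. Hence $\dot Q+\varepsilon\lambda Q=\varepsilon R$, where $R$ is smooth and vanishes to third order at $O$. It follows that

$$
\frac{d}{dt}\left[e^{\varepsilon\lambda t}DQ(\Gamma_\varepsilon)\,\mathbf e\right]=\varepsilon\,e^{\varepsilon\lambda t}DR(\Gamma_\varepsilon)\,\mathbf e .\tag{20}
$$

The bracket tends to $0$ as $t\to-\infty$, because $DQ(\Gamma_\varepsilon)\mathbf e$ is bounded and $\lambda>0$.

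To find its limit as $t\to\infty$, note that the linearizing map preserves $\{A=B=0\}$, the fixed space of the rotation by $\pi$. Along $\Gamma_\varepsilon$ we therefore have

$$
\tfrac12(A+B,\ A-B)=e^{-(\gamma+\varepsilon\lambda)t}\left[(0,S_+)+o(1)\right].
$$

So the bracket tends to $S_+\mathcal L(d)$.

The right-hand side of (20) is bounded by $C\varepsilon e^{-|t|/2}$. By dominated convergence,

$$
\lim_{\varepsilon\to0}\frac{S_+\mathcal L(d)}{\varepsilon}=\int e^{-t}\,\partial_ZR(\Gamma_0)\,d\;dt .
$$

From (11) and (16),

$$
\partial_ZR(\Gamma_0)\,d=-2k\,(n^2+m\dot n)\operatorname{Re}d+4ikm\,n\operatorname{Im}d .
$$

The limit thus equals $-4\pi k(1+m)\operatorname{Re}d+8\pi ikm\operatorname{Im}d$. Inserting this and (17) into (19) yields

$$
\partial_YG_X(0,0)\,d=\pi^2k(1-m^2)\,\varepsilon\Big(\operatorname{Re}d-i\,\frac{2m}{1+m}\operatorname{Im}d\Big)+o(\varepsilon)|d| .
$$

This is (13), and it completes the proof of Proposition 4. ∎
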